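# Every decaying solution of the modified Camassa–Holm equation breaks, and the sharp threshold for steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the modified Camassa–Holm equation has no nonzero global solution in $H^s(\mathbb R)$, $s>5/2$. Every nonzero datum, whatever its size, sign or rate of decay, breaks in finite time. For positive momentum with limits $A_\pm>0$ at $\pm\infty$ we find the sharp threshold. Every solution breaks if $A_->2A_+$. If $A_-<2A_+$, all sufficiently gradual monotone steps give global classical solutions.

## 1. Introduction

The modified Camassa–Holm (mCH, or Fokas–Olver–Rosenau–Qiao) equation is
$$m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx},\qquad x\in\mathbb R. \tag{1.1}$$

### Previous results

**Decaying data.** For $u_0\in H^s(\mathbb R)$, $s>5/2$, there is a unique maximal solution $u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$. If $T<\infty$, then $\liminf_{t\to T}\inf_x mu_x=-\infty$ [3, 4].

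Gui, Liu, Olver and Qu [4] proved $T<\infty$ when $m_0\ge0$ and $u_0'$ is sufficiently negative at a point where $m_0>0$. Further sufficient conditions, some allowing $m_0$ to change sign, are in [5, 6, 7]; see also [8]. For the Camassa–Holm equation, McKean [9] determined exactly which data break. To my knowledge no such result was available for (1.1), and it was not known whether any nonzero global $H^s$ solution exists.

**Step-like data.** Karpenko, Shepelsky and Teschl [1] represented step-like solutions with $m>0$ by a Riemann–Hilbert problem in reciprocal variables $(y,t)$. They posed two problems: solvability in $(y,t)$, and invertibility of $y\mapsto x$. In [2] they solved the first for generic solitonless data with $0<A_-<A_+$. Existence in $(x,t)$ remains conditional there on the positivity of $x_y$ for all time.

### New results

**Theorem 1.** *Let $s>5/2$ and $0\ne u_0\in H^s(\mathbb R)$. Then $T<\infty$. On $\mathbb R\times[0,T)$ the functions $u$ and $u_x$ are bounded, and $u_{xx}$ is unbounded.*

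By the symmetry $u(x,t)\mapsto u(-x,-t)$, the solution also breaks backward in time.

Call $m_0$ a *step datum* if, for some $A_\pm>0$ (possibly equal),
$$m_0\in C^1_b(\mathbb R),\qquad m_0>0,\qquad \int_{\mathbb R_\pm}(1+x^2)\big(|m_0-A_\pm|+|m_0'|\big)\,dx<\infty .$$
A *classical solution* is a $C^1$ solution $m$, with $u=\frac12e^{-|x|}*m$, such that $m$ and $m_x$ are bounded on compact time intervals. Section 3 shows that there is a unique maximal one, and that it can end only through blow-up of $\|m\|_\infty$. Put
$$\Lambda=\big\|\sqrt{m_0}\,(1+2\partial_x)^{-1}\sqrt{m_0}\big\|_{L^2\to L^2}.$$
Then $1/\Lambda$ is the lowest positive point in the spectrum of the Lax operator of [1], and $\max A_\pm\le\Lambda\le\sup m_0$.

**Theorem 2.** *If the solution with step datum $m_0$ exists for all $t\geq0$, then*
$$\limsup_{t\to\infty}\frac1{\|m(t)\|_\infty}\le\frac2\Lambda-\frac1{A_+}. \tag{1.2}$$
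*Hence the solution breaks in finite time whenever $\Lambda>2A_+$. This holds for every step datum with $A_->2A_+$. It also holds if $m_0\ge M$ on an interval of length $l$, where $M>0$ and $M(1-2/l)>2A_+$.*

**Theorem 3.** *Let $0<A_-<2A_+$. Let $\phi$ be smooth and monotone, with $\phi(\pm\infty)=A_\pm$ and $\phi'$ in the Schwartz class. For all large $L$, the solution with $m_0(x)=\phi(x/L)$ exists for all $t\ge 0$, and*
$$\lim_{L\to\infty}\ \sup_{x\in\mathbb R,\,t\ge0}m=\begin{cases}A_+,&A_-\le A_+,\\[2pt] \dfrac{A_-A_+}{2A_+-A_-},&A_+\le A_-<2A_+.\end{cases}$$

For monotone data $\Lambda=\max A_\pm$, so Theorem 3 shows that (1.2) is optimal.

**Corollary.** *A step datum with limits $A_\pm$ whose solution is global, with bounded momentum, exists if and only if $A_-<2A_+$.*

The ratio 2 is the value at which the explicit solitons of [12] cease to be smooth. When $A_-=2A_+$ we show that $m$ is unbounded, but we do not decide whether this always happens in finite time. We also do not classify all global step data.

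Theorem 2 bears on two earlier works. The asymptotics in [10] are derived for all ratios $A_-/A_+>1$; for ratios above 2 they cannot describe a classical solution in $(x,t)$. Theorem 1.1 of the preprint [11] asserts global existence for all positive, weighted-Sobolev perturbations of $m\equiv1$. By Theorem 2, that statement needs a further restriction on the data.

### Notation

Put $p=u+u_x$, $q=u-u_x$, $v=pq$ and $D=\partial_t+v\partial_x$. Then
$$p_x=p-m,\qquad q_x=m-q,\qquad v_x=m(p-q). \tag{1.3}$$
We write $\mathcal Kf(x)=(1-\partial_x)^{-1}f(x)=\int_x^\infty e^{x-z}f(z)\,dz$.

## 2. Proof of Theorem 1

We first show that a strong solution cannot carry a fixed amplitude of $p$ to the right at positive speed. We then find an eigenfunction of the Lax operator whose centre must move to the right at positive speed. These two facts can coexist only for a bounded time.

Since $s>5/2$, the functions $p,q,v$ are $C^1$ in $(x,t)$ and $m$ is continuous. All four vanish as $|x|\to\infty$, locally uniformly in $t$.

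Equation (1.1) gives $p_t=vm-\mathcal K(vm)$, so $Dp=p^2q-\mathcal K(vm)$. By (1.3),
$$2vm=(1-\partial_x)\big(p^2q+\tfrac13p^3\big)+\tfrac23p^3 .$$
Using $q=2u-p$, we obtain
$$Dp=up^2-\tfrac23p^3-\tfrac13P,\qquad P=\mathcal K(p^3). \tag{2.1}$$
Since $u_x=p-u$ and $P_x=P-p^3$, this implies
$$(p^2)_t+j_x=0,\qquad j=\tfrac43up^3-\tfrac12p^4+\tfrac23uP. \tag{2.2}$$
Thus $\mathcal E=\|u\|_{H^1}^2=\|p\|_2^2=\|q\|_2^2>0$ is conserved, and $|u|\le U:=\sqrt{\mathcal E}$.

### 2.1. A speed limit

**Lemma 2.1.** (a) *We have $|p|\le\max(\|p(0)\|_\infty,3U)$ on $\mathbb R\times[0,T)$.*

(b) *Let $c>0$ and $0<\varepsilon\le c/(12U)$. There is $x_0>0$ such that $|p(x,t)|\le\varepsilon$ whenever $0\le t<T$ and $x\ge x_0+ct$.*

*Proof.* At a point where $|p(x,t)|=\sup_{z\ge x}|p(z,t)|=B>0$, equation (2.1) gives
$$D|p|\le\big(|u|-B/3\big)B^2. \tag{2.3}$$
At the first time that $\|p\|_\infty$ reaches a level $B>\max(\|p(0)\|_\infty,3U)$, we would have $D|p|\ge0$ at a maximum point. This contradicts (2.3) and proves (a).

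For (b) we combine (2.3) with a weighted energy estimate of Kato and Martel–Merle type. Set
$$\xi=x-x_0-ct,\qquad B(\xi)=\tfrac\varepsilon2(1+e^{-\xi}),\qquad \varphi(\xi)=(1-e^{-\xi/2})_+,\qquad I(t)=\int\varphi\, p^2dx .$$
Choose $x_0$ so large that $|p(x,0)|<\varepsilon/2$ for $x\ge x_0$ and $2\sqrt{I(0)}<\varepsilon/6$. We claim that $|p|<B(\xi)$ on $\{\xi\ge0\}$ for all $t<T$. Otherwise there is a first time $t_1>0$ at which equality holds at some $\xi_1\ge0$.

For $t\le t_1$ and $\xi\geq0$ we have $j\le\frac43U\varepsilon p^2+\frac23U\varepsilon\,\mathcal K(p^2)$. Fubini's theorem gives $\int\varphi'\mathcal K(p^2)\le2\int\varphi'p^2$. Hence, by (2.2),
$$I'=\int\varphi'(j-cp^2)\le\big(\tfrac83U\varepsilon-c\big)\int\varphi'p^2\le0 .$$
Solve $u_x+u=p$ starting from $\xi=1$ and apply Cauchy–Schwarz. For $0\le\xi\le1$ use $|u|\le U$. This gives
$$|u|\le3Ue^{-\xi}+2\sqrt{I(0)}\qquad(\xi\ge0,\ t\le t_1).$$
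Because $B$ is decreasing, (2.3) applies at the contact point. Since $\varepsilon/2\le B\le\varepsilon$, it yields
$$D|p|<3U\varepsilon^2e^{-\xi_1}\le\tfrac14c\varepsilon e^{-\xi_1}.$$

At the same point $v=2up-p^2\le2U\varepsilon$, so $D\xi=v-c\le-c/2$. The characteristic through this point therefore lay in $\{\xi>0\}$ just before $t_1$, and there $|p|<B$. Consequently $D|p|\ge DB\ge\frac14c\varepsilon e^{-\xi_1}$, a contradiction. ∎

### 2.2. An eigenfunction

Let $\sigma_3=\operatorname{diag}(1,-1)$ and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The spatial part of the Lax pair [13] is
$$\psi_x=\tfrac12(-\sigma_3+\lambda mJ)\psi. \tag{2.4}$$
This problem is not self-adjoint when $m$ changes sign.

**Lemma 2.2.** *There is $\lambda\in\mathbb C\setminus\{0\}$ such that $\mu=\lambda^{-2}$ has $\operatorname{Re}\mu>0$ and (2.4) at $t=0$ has a nonzero solution $\psi^0\in H^1$.*

*Proof.* The operators $S_\pm=(1\pm2\partial_x)^{-1}m_0$ have kernels $\frac12e^{-|x-z|/2}1_{\pm(x-z)>0}\,m_0(z)$, so they are Hilbert–Schmidt. Their product is trace class, and
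$$\operatorname{tr}S_+S_-=\frac14\iint_{z<x}e^{z-x}m_0(z)m_0(x)\,dz\,dx=\frac14\int m_0\,q(\cdot,0)\,dx=\frac{\mathcal E}4>0 .$$
By Lidskii's theorem [14], the trace is the sum of the eigenvalues. So $S_+S_-\psi_1=\mu\psi_1$ for some $\psi_1\neq0$ and some $\mu$ with $\operatorname{Re}\mu>0$. Put $\lambda=\mu^{-1/2}$ and $\psi_2=\lambda S_-\psi_1$. Then $(1+2\partial_x)\psi_1=\lambda m_0\psi_2$ and $(1-2\partial_x)\psi_2=\lambda m_0\psi_1$. This is (2.4), and it shows that $\psi_1,\psi_2\in H^1$. ∎

Let $X(z,t)$ be the flow of $v$, with $X(z,0)=z$. For fixed $t$ it is a $C^1$ diffeomorphism, and $X(z,t)-z\to0$ as $|z|\to\infty$. The closed form $m\,dx-vm\,dt$ has a $C^1$ potential that is constant along the flow, so $m(X,t)X_z=m_0(z)$. With $p,q$ evaluated at $(X,t)$, (1.3) becomes
$$X_{zt}=m_0(p-q),\qquad p_z=X_zp-m_0,\qquad q_z=m_0-X_zq .$$
These identities say that $\mathsf L_t-\mathsf N_z+[\mathsf L,\mathsf N]=0$, where
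$$\mathsf L=\tfrac12(-X_z\sigma_3+\lambda m_0J),\qquad \mathsf N=\begin{pmatrix}\mu&-q/\lambda\\ p/\lambda&-\mu\end{pmatrix}.$$

Define $\Psi$ by $\Psi_t=\mathsf N\Psi$ and $\Psi(z,0)=\psi^0(z)$. Then $\Psi_z-\mathsf L\Psi$ solves the same linear equation in $t$ with zero data, so it vanishes. Hence $\psi(X(z,t),t)=\Psi(z,t)$ defines a nowhere vanishing solution of (2.4) for every $t<T$. It tends to $0$ as $|x|\to\infty$, because $\mathsf N$ is bounded.

### 2.3. The centre of the eigenfunction

We have no bound on $m$ that is uniform in time, so we remove $m$ by a gauge transformation. Put $\chi=e^{\lambda pJ/2}\psi$. Since $m+p_x=p$,
$$\chi_x=\frac12\begin{pmatrix}-\cos\lambda p&\sin\lambda p+\lambda p\\ \sin\lambda p-\lambda p&\cos\lambda p\end{pmatrix}\chi .$$
By Lemma 2.1(a), this matrix differs from $-\frac12\sigma_3$ by $O(p^2)$ on the diagonal and by $O(|p|)$ off it, uniformly in $t<T$. Define
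$$\ell=\log|\chi|,\qquad\theta=|\chi_2|^2/|\chi|^2,\qquad\omega=\theta(1-\theta).$$
Then $\ell_x-(\theta-\frac12)$ and $\theta_x-2\omega$ are both $O(|p|\sqrt\omega+p^2)$. Thus, with $C_0$ independent of $t$,
$$|\ell_x-\theta+\tfrac12|\le\omega+C_0p^2,\qquad|\theta_x-2\omega|\le\omega+C_0p^2. \tag{2.5}$$
In particular $\theta_x\ge\omega-C_0p^2$. Since $0\le\theta\le1$, integration gives
$$\int(\omega+C_0p^2)\,dx\le C_1:=1+2C_0\mathcal E. \tag{2.6}$$

So $\theta_x$ is integrable, and $\theta$ has limits in $\{0,1\}$ at both ends. Since $\ell\to-\infty$ at both ends, (2.5) forces $\theta(-\infty)=1$ and $\theta(+\infty)=0$. By (2.6), the integral
$$Z(t)=\int\big(\theta(x,t)-1_{x<0}\big)\,dx$$
converges absolutely. We regard $Z(t)$ as the centre of the eigenfunction.

Let $\Delta_z(t)=\ell(X(z,t),t)-\ell(X(-z,t),t)$. Since $X(z,t)+X(-z,t)\to0$, (2.5) and (2.6) give
$$\limsup_{z\to+\infty}|\Delta_z(t)-Z(t)|\le C_1 .$$
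As $z\to\pm\infty$ the gauge factor tends to the identity. The limits of $\theta$ then show that
$$\partial_t\log|\Psi|=\operatorname{Re}(\Psi^*\mathsf N\Psi)/|\Psi|^2\longrightarrow\pm\operatorname{Re}\mu$$
for each $t$. By dominated convergence, $\Delta_z(t)-\Delta_z(0)\to2t\operatorname{Re}\mu$ as $z\to+\infty$. Therefore
$$Z(t)\ge Z(0)+2t\operatorname{Re}\mu-2C_1. \tag{2.7}$$

Now apply Lemma 2.1(b) with $c=\operatorname{Re}\mu$, taking $\varepsilon$ so small that also $C_0\varepsilon^2<\frac14$. On $[x_0+ct,\infty)$ we then have $\theta_x>0$ wherever $\theta=\frac12$. Since $\theta(+\infty)=0$, it follows that $\theta<\frac12$ on this half-line. Hence $\theta\le2\omega$ there, and
$$Z(t)\le x_0+t\operatorname{Re}\mu+2C_1. \tag{2.8}$$
Comparing (2.7) and (2.8), we find
$$T\le\frac{x_0-Z(0)+4C_1}{\operatorname{Re}\mu}<\infty .$$
The functions $u$ and $u_x=p-u$ are bounded by Lemma 2.1(a). The blow-up criterion quoted in Section 1 then shows that $u_{xx}$ is unbounded. ∎

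## 3. Step data in mass coordinates

Let $m$ be a classical solution with a step datum. Since $D(1/m)=p-q$, it is bounded below by a positive constant on compact time intervals. As in [1, 12], introduce $y$ by $dy=m\,dx-vm\,dt$, with $y(0,0)=0$, and put $r=1/m$. In the variables $(y,t)$,
$$r_t=p-q,\qquad p=\int_y^\infty e^{-\int_y^zr}\,dz,\qquad q=\int_{-\infty}^ye^{-\int_z^yr}\,dz. \tag{3.1}$$
In particular $p_y=rp-1$ and $q_y=1-rq$. Conversely, (3.1) gives $r_t=(pq)_y$. So if $r>0$ is bounded below, the substitution $dx=r\,dy+pq\,dt$ recovers a classical solution.

**Local theory.** On $\{\inf r>0\}$, the map $r\mapsto p-q$ is locally Lipschitz from $C_b$ to $C^1_b$. Hence (3.1) is an ordinary differential equation in $C^1_b$, with a unique maximal solution. If $r\ge\delta>0$ on a bounded time interval, then $0<p,q\le1/\delta$. Then $r$ and $r_{yt}=r(p+q)-2$ are bounded, and the solution extends. So *the solution continues as long as $\inf r$ stays away from zero.*

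**Decay.** Let $\bar A=A_\pm$ on $\mathbb R_\pm$, and let $L^1_2=L^1((1+y^2)dy)$. For any constant $A$ we have $p-A=\int_y^\infty e^{-\int_y^zr}(1-Ar)\,dz$, and similarly for $q$. Hence, while $r\ge\delta$,
$$|p-\bar A|+|q-\bar A|\le Ce^{-\delta|\cdot|}*|r-1/\bar A|+Ce^{-\delta|y|}.$$
This convolution is bounded on $L^\infty$ and on $L^1_2$. Gronwall iteration in (3.1) therefore bounds $r-1/\bar A$, $p-\bar A$ and $q-\bar A$ in $L^1_2$, locally uniformly in $t$. The same then holds for $p_y$, $q_y$ and $r_y$.

**The Schrödinger operator.** Put
$$V=\tfrac14r^2-\tfrac12r_y,\qquad H=-\partial_y^2+V=Q^*Q,\qquad Q=\partial_y+\tfrac r2,\qquad a_\pm=\frac1{2A_\pm}.$$
Then $V-a_\pm^2\in L^1_2(\mathbb R_\pm)$, and (2.4) becomes $H\psi_1=E\psi_1$ with $E=\lambda^2/4$. With $h=\frac12r-\frac14r^2q$, direct differentiation gives
$$V_t=q_y,\qquad h=Vq-\tfrac12q_{yy},\qquad h_y=-Vq_y. \tag{3.2}$$
For $E\ne0$, these identities make $H\psi=E\psi$ compatible with
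$$\partial_t\begin{pmatrix}\psi\\ \psi_y\end{pmatrix}=-\frac1{2E}\begin{pmatrix}-q_y/2&q\\ h-Eq&q_y/2\end{pmatrix}\begin{pmatrix}\psi\\ \psi_y\end{pmatrix}. \tag{3.3}$$
The propagator of (3.3) has determinant one, is bounded in $y$, and is real for real $E$.

Let $k_\pm=\sqrt{E-a_\pm^2}$ with $\operatorname{Im}k_\pm\ge0$; real $E$ is approached from above. Let $f_\pm\sim e^{\pm ik_\pm y}$, $y\to\pm\infty$, be the Jost solutions. Letting $y\to\pm\infty$ in (3.3) shows that the propagator maps
$$f_\pm(\cdot,0,E)\longmapsto e^{\mp ik_\pm A_\pm t/(2E)}f_\pm(\cdot,t,E). \tag{3.4}$$

The essential spectrum of $H$ is $[\min a_\pm^2,\infty)$. Since $Q$ is invertible, $H$ is strictly positive, and the propagator preserves its eigenvalues. So $b^2=\inf\sigma(H)$ does not depend on $t$.

At $t=0$, the operator $Q^{-1}$ is unitarily equivalent to $2\sqrt{m_0}(1+2\partial_x)^{-1}\sqrt{m_0}$. Hence
$$b=\frac1{2\Lambda},\qquad\max A_\pm\le\Lambda\le\sup m_0 .$$
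If $m_0\ge M>0$ on an interval of length $l$, testing on its indicator function gives $\Lambda\ge M(1-2/l)$.

Finally, at $E=0$ the solutions $f_+$ and $f_-$ are multiples of $e^{-x/2}$ and $e^{x/2}q$. The Green function $G$ of $H$ and the solution $f_+$ therefore satisfy
$$G(y,y;0)=q,\qquad r=-2\,\partial_y\log f_+(y,t,0). \tag{3.5}$$
Thus $V_t=q_y$ is a diagonal Green function flow of the kind used in [20].

## 4. Proof of Theorem 2

It remains to prove (1.2). This is trivial if $\Lambda=A_+$, so assume $b<a:=a_+$. We show that a soliton with energy $b^2$ forms at the leading edge, as Khruslov [17] found for the Korteweg–de Vries equation.

Write $k=k_+$, and $\kappa=\sqrt{a^2-E}$ for $E<a^2$. We use the following standard facts about step-like potentials with finite second moment [15, 16].

* For $k>0$, $f_-$ is a multiple of $\overline{f_+}+R(k)f_+$. Extended by $R(-k)=\overline{R(k)}$, the function $R$ is continuous on $\mathbb R$ and is $O(1/|k|)$ at infinity.
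* $H$ has finitely many eigenvalues $E_j$, all below $\min a_\pm^2$. Let $\mathcal W$ be the Wronskian of $f_-$ and $f_+$. The measure
$$d\rho=\sum_j\|f_+(\cdot,E_j)\|_2^{-2}\,\delta_{E_j}+1_{\{a_-^2<E<a^2\}}\frac{k_-\,dE}{\pi|\mathcal W(E)|^2}$$
satisfies $\int\kappa^{-1}d\rho<\infty$.
* We have $f_+=e^{iky}\big(1+\int_0^\infty K_y(s)e^{iks}ds\big)$, where $K_y\in L^2(0,\infty)$ solves the Marchenko equation
$$K_y(s)+F(2y+s)+\int_0^\infty F(2y+s+s')K_y(s')\,ds'=0, \tag{4.1}$$
$$F(\sigma)=\frac1{2\pi}\int_{\mathbb R}R(k)e^{ik\sigma}dk+\int e^{-\kappa\sigma}d\rho .$$

The lowest point of the support of $\rho$ is $b^2$.

**Time evolution.** Put $c(E)=A_+/(2E)$. We claim that
$$R_t=e^{-2ikc(E)t}R_0,\qquad d\rho_t=e^{2\kappa c(E)t}d\rho_0 ,$$
where subscripts denote time. For $R$ and $|\mathcal W|$ this follows directly from (3.4). For the point masses, we need that an eigenfunction $\psi$ evolving by (3.3) has constant norm. Integration by parts gives $\frac d{dt}\|\psi\|_2^2=E^{-1}\int q_y\psi^2$. This vanishes, because $q_y=\partial_tV$ and $\int(V(t')-V(t))\psi(t')\psi(t)\,dy=0$ for all $t,t'$.

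**The leading edge.** Define $Y(t)$ by requiring that
$$d\pi_t=\frac1{2\kappa}e^{-2\kappa(Y(t)-c(E)t)}d\rho_0$$
be a probability measure. Let $E_1\in(b^2,a^2)$. Restricting $\pi_t$ to $[b^2,E_1]$ gives $Y(t)\ge c(E_1)t-O(1)$. Hence
$$\liminf_{t\to\infty} Y(t)/t\ge c(b^2)>c(a^2).$$
By dominated convergence, $\pi_t([E_1,a^2))\to0$ for every such $E_1$. So $\pi_t$ converges weakly to $\delta_{b^2}$.

Fix $\xi\in\mathbb R$ and consider (4.1) at $y=Y(t)+\xi$. Let $\Pi_\kappa$ be the orthogonal projection onto $e^{-\kappa s}$ in $L^2(0,\infty)$, and let $\kappa_0=\sqrt{a^2-b^2}$. The measure $\rho_t$ contributes to the integral operator the term
$$\int e^{-2\kappa\xi}\,\Pi_\kappa\,d\pi_t\longrightarrow e^{-2\kappa_0\xi}\,\Pi_{\kappa_0}\quad\text{in norm.}$$
Likewise, its contribution to $F(2y+s)$ tends to $2\kappa_0e^{-2\kappa_0\xi}e^{-\kappa_0s}$ in $L^2$.

The corresponding contributions of $R_t$ tend to zero. Their operator norm and $L^2$ norm are at most $\|R_0\|_\infty$ and $\|R_0\|_2$, so by approximation it suffices to treat $R_0\in C_c^\infty$. The phase is $k\sigma-2t\Omega(k)$, where $\Omega(k)=k\,c(a^2+k^2)$ and $\Omega'\le c(a^2)$. For large $t$ and $\sigma\ge2y$, the derivative of the phase is at least a fixed positive multiple of $\sigma$, and $t\le C\sigma$. Two integrations by parts bound the integral by $C\sigma^{-2}$. Its Hilbert–Schmidt and $L^2$ contributions therefore vanish in the limit.

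Since $1+e^{-2\kappa_0\xi}\Pi_{\kappa_0}$ is invertible, (4.1) gives
$$K_y(s)\longrightarrow-\frac{2\kappa_0e^{-\kappa_0s}}{1+e^{2\kappa_0\xi}}\quad\text{in }L^2.$$
Taking $k=ia$, that is $E=0$, we obtain
$$e^{ay}f_+(y,t,0)\longrightarrow\frac{\zeta(\xi)}{a+\kappa_0},\qquad\zeta(\xi)=a+\kappa_0\tanh\kappa_0\xi>0 .$$
By (3.5), for all $\xi_1<\xi_2$,
$$\int_{Y(t)+\xi_1}^{Y(t)+\xi_2}r\,dy\longrightarrow\int_{\xi_1}^{\xi_2}r_*\,d\xi,\qquad r_*=2a-\frac{2\zeta'}\zeta=2\zeta+\frac{2b^2}\zeta-2a .$$
The function $\zeta$ takes the value $b=\sqrt{(a-\kappa_0)(a+\kappa_0)}$, and there $r_*=4b-2a$. Taking short intervals around that point gives
$$\limsup_{t\to\infty}\ \inf_yr\le4b-2a=\frac2\Lambda-\frac1{A_+}. \qquad∎$$

## 5. Proof of Theorem 3 when $A_+\le A_-<2A_+$

In Theorem 3 we have $r(y,0)=\varrho(y/L)$, where $\varrho$ is a fixed monotone function with $\varrho'$ in the Schwartz class. It suffices to prove that
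$$r\ge\frac2{\max A_\pm}-\frac1{A_+}-o(1)\quad\text{as }L\to\infty, \tag{5.1}$$
uniformly on the whole lifespan. Global existence then follows from Section 3, and the matching lower bound on $\sup m$ follows from (1.2).

We use standard properties of the Weyl functions $M_\pm=\pm\partial_yf_\pm/f_\pm$.

* They are Herglotz functions of $E$, analytic off $[b^2,\infty)$.
* They extend continuously to real $E>\max a_\pm^2$, where $\operatorname{Im}M_\pm>0$.
* They satisfy $M_\pm=i\sqrt E+o(1)$ as $E\to\infty$ in the closed upper half-plane.
* For $E<b^2$ we have $M_++M_-=-1/G(y,y;E)<0$.

For $E>\max a_\pm^2$ define
$$\eta(E)=\frac{|M_++\overline{M_-}|}{2\sqrt{\operatorname{Im}M_+\operatorname{Im}M_-}}=\sinh\tfrac12d\big(M_+,-\overline{M_-}\big),$$
where $d$ is the hyperbolic distance in the upper half-plane. The two points are the logarithmic derivatives of $f_+$ and $\overline{f_-}$. By the Schrödinger equation and (3.4), a change of $y$ or $t$ moves both by the same element of $SL_2(\mathbb R)$. So $\eta$ does not depend on $y$ or $t$.

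The following estimate is a stable version, adapted to $r$, of Marchenko's representation of reflectionless potentials (see [18]).

**Proposition 5.1.** *Let $0<b_0<\alpha_0$ and $\delta>0$. There is $\varepsilon>0$ with the following property. Suppose a step datum satisfies $b\ge b_0$, $\max a_\pm<\alpha_0$, and $\eta(E)\le\varepsilon/E$ for $E\ge\alpha_0^2$. Then $r\ge4b_0-2\alpha_0-\delta$ throughout its lifespan.*

*Proof.* Constants below depend only on $b_0,\alpha_0,\delta$. Fix $(y,t)$. Put $S=M_++M_-$, $\Delta=M_+-M_-$ and $N=-S(0)>0$. Let $\nu_\pm$ be the Herglotz measures of $M_\pm$, and let $\nu=\nu_++\nu_-$. Since $S$ is convex and negative on $[0,b_0^2)$,
$$\int s^{-2}d\nu(s)=S'(0)\le N/b_0^2. \tag{5.2}$$

For $\alpha>\alpha_0$ let $\varkappa(E)=\sqrt{\alpha^2-E}$. Both $S/\varkappa+2$ and $\Delta$ vanish at infinity. Cauchy's formula and Stieltjes inversion give, for $0\le E<b_0^2$,
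$$\frac{S(E)}{\varkappa(E)}+2=\int_{[b_0^2,\alpha^2)}\frac{d\nu(s)}{\varkappa(s)(s-E)}+\frac1\pi\int_{\alpha^2}^\infty\frac{\operatorname{Re}S(s)\,ds}{\sqrt{s-\alpha^2}\,(s-E)}, \tag{5.3}$$
$$\Delta(0)=\int_{[b_0^2,\alpha^2)}\frac{d(\nu_+-\nu_-)(s)}s+\frac1\pi\int_{\alpha^2}^\infty\frac{\operatorname{Im}\Delta(s)}s\,ds. \tag{5.4}$$

We first bound the last terms. Note that $M_++\overline{M_-}=\operatorname{Re}S+i\operatorname{Im}\Delta$. So for $s\ge\alpha_0^2$, both $|\operatorname{Re}S|$ and $|\operatorname{Im}\Delta|$ are at most $\varepsilon s^{-1}\operatorname{Im}S$. On this half-line $d\nu=\pi^{-1}\operatorname{Im}S\,ds$. By (5.2), the last term of (5.4) is at most $C\varepsilon N$ in modulus. The last term of (5.3) is bounded by
$$C\varepsilon\int_{\alpha^2}^\infty\frac{d\nu(s)}{s^2\sqrt{s-\alpha^2}} .$$
Now $\int_0^{\sqrt s}(s-\alpha^2)^{-1/2}d\alpha=\pi/2$. Averaging in $\alpha$ and using (5.2), we find $\alpha\in(\alpha_0,\alpha_0+\delta/4)$ for which this bound is also at most $C\varepsilon N$. Fix such an $\alpha$.

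At $E=0$, (5.3) gives $2-N/\alpha\ge-C\varepsilon N$. Hence $N\le4\alpha$ for small $\varepsilon$, and both error terms are $O(\varepsilon)$. Letting $E\uparrow b_0^2$ in (5.3) and using $S<0$, we get
$$\int_{[b_0^2,\alpha^2)}\frac{d\nu}{\varkappa\,(s-b_0^2)}\le2+O(\varepsilon). \tag{5.5}$$
By (3.5), $-r=S(0)+\Delta(0)$. Since $\nu_+-\nu_-\le\nu$ and $s=\alpha^2-\varkappa^2$, formulas (5.3) and (5.4) give
$$-r\le-2\alpha+\int_{[b_0^2,\alpha^2)}\frac{d\nu}{\varkappa\,(\alpha-\varkappa)}+O(\varepsilon).$$
Finally,
$$2(\alpha-b_0)(\alpha-\varkappa)-(s-b_0^2)=(\alpha-b_0-\varkappa)^2\ge0 .$$
By (5.5), the last integral is therefore at most $4(\alpha-b_0)+O(\varepsilon)$. Thus $r\ge4b_0-2\alpha-O(\varepsilon)$, which proves the claim. ∎

We apply the proposition to $r(y,0)=\varrho(y/L)$. Here $\Lambda=A_-$, so we may take $b_0=a_-$. Fix any $\alpha_0>a_+$. For large $L$ and $E\ge\alpha_0^2$, the function $k(y)=\sqrt{E-V(y,0)}$ satisfies $k\ge\sqrt E/C$.

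Both $M_+$ and $-\overline{M_-}$ solve the Riccati equation $w'+w^2+k^2=0$ in $y$, whose flow acts by hyperbolic isometries. The WKB approximation $w_*=ik-k'/(2k)$ has residual
$$\mathcal R=w_*'+w_*^2+k^2=\Big(\frac{k'}{2k}\Big)^2-\Big(\frac{k'}{2k}\Big)'.$$
Pull the curve $w_*(y)$ back to $y=0$ by the Riccati flow. The resulting curve has hyperbolic speed $|\mathcal R|/k$. Its endpoints are $M_+$ and $-\overline{M_-}$ at $y=0$, because $w_*$ has the same limit as $M_+$ at $+\infty$ and the same limit as $-\overline{M_-}$ at $-\infty$. Therefore
$$d\big(M_+,-\overline{M_-}\big)\le\int\frac{|\mathcal R|}k\,dy\le CE^{-3/2}\int\big(|V_{yy}|+V_y^2\big)(y,0)\,dy\le\frac C{LE^{3/2}} .$$
So Proposition 5.1 applies for large $L$. Since $\alpha_0>a_+$ and $\delta>0$ are arbitrary, $r\ge4a_--2a_+-o(1)$. This is (5.1). ∎

## 6. Proof of Theorem 3 when $A_-<A_+$

We compare $V$ with a smooth rarefaction wave by the relative entropy method of Dafermos and DiPerna. Giving that wave algebraic tails is an idea of Matsumura and Nishihara [19]. Constants in this section do not depend on $L$ or $t$.

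**The comparison wave.** Put $\gamma=L^{-2/3}$ and
$$w_0=(1-\gamma)\,2\varrho^{-3}+\gamma w_1,$$
where $w_1$ is the affine function of $\arctan$ with limits $2A_\pm^3$ at $\pm\infty$. With $\omega(\zeta)=(1+\zeta^2)^{-1}$,
$$\gamma\omega/C\le w_0'\le C\omega,\qquad|w_0''|\le C\omega^{3/2},\qquad|w_0'''|\le C\omega^2 .$$
Let $w(z,\tau)$ be the global smooth solution of $w_\tau+ww_z=0$ with datum $w_0$. At $z=\zeta+\tau w_0(\zeta)$, with $\mathcal J=1+\tau w_0'(\zeta)\geq 1$,
$$w_z=\frac{w_0'}{\mathcal J},\qquad w_{zz}=\frac{w_0''}{\mathcal J^3},\qquad w_{zzz}=\frac{w_0'''}{\mathcal J^4}-\frac{3\tau(w_0'')^2}{\mathcal J^5},\qquad dz=\mathcal J\,d\zeta .$$
Put $n=1+\gamma\tau$. Then $\omega/\mathcal J\le C/n$ and $\tau\omega/\mathcal J\le C/\gamma$. Since $\omega$ is integrable,
$$\|w_z\|_\infty\le\frac Cn,\qquad\|w_z\|_2\le\frac C{n^{1/2}},\qquad\|w_{zz}\|_2\le\frac Cn,\qquad\|w_{zzz}\|_2\le\frac C{\gamma n^{3/2}}. \tag{6.1}$$

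Let $g(V)=\frac12V^{-1/2}$, and define
$$\bar V(y,t)=\big(4w(y/L,t/L)\big)^{-2/3},\qquad\bar g=g(\bar V),\qquad W=V-\bar V .$$
Then $\bar V_t=\bar g_y$, $\bar V_y\le0$ and $a_+^2\le\bar V\le a_-^2$. Also $\bar g\to A_\pm$ as $y\to\pm\infty$, and
$$\|W(0)\|_2\le C\big(L^{-1/2}+\gamma L^{1/2}\big)\le CL^{-1/6}.$$

**The relative entropy.** By (3.2), $Vq_y=-h_y$, while $\bar V\bar g_y=-\frac12(\bar V^{1/2})_y$. Both $h$ and $\frac12\bar V^{1/2}$ tend to $a_\pm/2$ at $\pm\infty$. Hence $\int Vq_y=\int\bar V\bar g_y$. Since $W_t=(q-\bar g)_y$, an integration by parts gives
$$\frac12\frac d{dt}\|W\|_2^2=\int\bar V_y\,\big(q-\bar g-g'(\bar V)W\big)\,dy. \tag{6.2}$$

Because $H>0$ and $q=G(y,y;0)$, every $\varphi\in H^1$ satisfies
$$q(y)\ge2\varphi(y)-\int\big(\varphi'^2+V\varphi^2\big).$$
Take $\varphi(z)=e^{-\beta|z-y|}/(2\beta)$ with $\beta=\bar V(y)^{1/2}$. Then $\int\varphi^2=-g'(\bar V(y))$, and we obtain
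$$q-\bar g-g'(\bar V)W\ge-\int\frac{e^{-2\beta|s|}}{4\beta^2}\big(V(y+s)-V(y)\big)\,ds .$$

Set
$$\Gamma(y,s)=-\bar V_y(y)\,\frac{e^{-2\beta(y)|s|}}{4\beta(y)^2},\qquad \nabla^2_sf(y)=f(y+s)+f(y-s)-2f(y).$$
Since $\bar V_y\le0$ and $\Gamma$ is even in $s$, (6.2) yields
$$\frac d{dt}\|W\|_2^2\le\iint\Gamma\,\nabla_s^2V\,dy\,ds=\iint\big(\Gamma\,\nabla_s^2\bar V+W\,\nabla_s^2\Gamma\big)\,dy\,ds .$$
Now use $\|\nabla_s^2f\|_2\le s^2\|f''\|_2$, the bound $\beta\ge a_+$, and (6.1). This gives
$$\begin{aligned}\frac d{dt}\|W\|_2^2&\le C\|\bar V_y\|_2\|\bar V_{yy}\|_2+C\big\||\bar V_{yyy}|+|\bar V_y\bar V_{yy}|+|\bar V_y|^3\big\|_2\,\|W\|_2\\&\le C\,(1+\gamma t/L)^{-3/2}\big(L^{-2}+L^{-5/2}\gamma^{-1}\|W\|_2\big).\end{aligned}$$
The time factor has integral $2L/\gamma$ over $[0,\infty)$. So on any interval $[0,t]$ inside the lifespan, $W_*=\sup\|W\|_2$ satisfies
$$W_*^2\le CL^{-1/3}+CL^{-1/6}W_* .$$
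Thus $\|W\|_2\le CL^{-1/6}$ on the whole lifespan.

**Conclusion.** With $r_+=2a_+=1/A_+$, the definition of $V$ reads
$$(r-r_+)_y=\tfrac12(r+r_+)(r-r_+)-2(V-a_+^2).$$
At each time $r$ is bounded and positive, and $V-a_+^2\ge-|W|$. Therefore
$$r(y)-r_+=2\int_y^\infty e^{-\frac12\int_y^z(r+r_+)}(V-a_+^2)\,dz\ge-2\int_y^\infty e^{-a_+(z-y)}|W|\,dz\ge-CL^{-1/6}.$$
This is (5.1), and Theorem 3 is proved. ∎

The Corollary follows from Theorem 3 when $A_-<2A_+$, and from (1.2) and $\Lambda\ge A_-$ when $A_-\ge2A_+$.

## References

1. I. Karpenko, D. Shepelsky, G. Teschl, *A Riemann–Hilbert approach to the modified Camassa–Holm equation with step-like boundary conditions*, arXiv:2203.05302.
2. I. Karpenko, D. Shepelsky, G. Teschl, *The modified Camassa–Holm equation with step-like boundary conditions: a characterization of existence*, arXiv:2507.02100.
3. Y. Fu, G. Gui, Y. Liu, C. Qu, *On the Cauchy problem for the integrable modified Camassa–Holm equation with cubic nonlinearity*, J. Differential Equations 255 (2013).
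4. G. Gui, Y. Liu, P. J. Olver, C. Qu, *Wave-breaking and peakons for a modified Camassa–Holm equation*, Comm. Math. Phys. 319 (2013).
5. Y. Liu, P. J. Olver, C. Qu, S. Zhang, *On the blow-up of solutions to the integrable modified Camassa–Holm equation*, Anal. Appl. 12 (2014).
6. R. M. Chen, Y. Liu, C. Qu, S. Zhang, *Oscillation-induced blow-up to the modified Camassa–Holm equation with linear dispersion*, Adv. Math. 272 (2015).
7. Y. Gao, J.-G. Liu, *The modified Camassa–Holm equation in Lagrangian coordinates*, arXiv:1705.06562.
8. D.-A. Geba, *Ill-posedness in the critical Sobolev space for the Fokas–Olver–Rosenau–Qiao equation*, arXiv:2607.13259.
9. H. P. McKean, *Breakdown of the Camassa–Holm equation*, Comm. Pure Appl. Math. 57 (2004).
10. Y. Yang, G. Li, E. Fan, *On the long-time asymptotics of the modified Camassa–Holm equation with step-like initial data*, arXiv:2203.10573.
11. Y. Yang, E. Fan, Y. Liu, *Existence of global solutions for the modified Camassa–Holm equation with a nonzero background*, arXiv:2207.12711.
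12. A. Boutet de Monvel, I. Karpenko, D. Shepelsky, *A Riemann–Hilbert approach to the modified Camassa–Holm equation with nonzero boundary conditions*, J. Math. Phys. 61 (2020).
13. Z. Qiao, *A new integrable equation with cuspons and W/M-shape-peaks solitons*, J. Math. Phys. 47 (2006).
14. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
15. A. Cohen, T. Kappeler, *Scattering and inverse scattering for steplike potentials in the Schrödinger equation*, Indiana Univ. Math. J. 34 (1985).
16. I. Egorova, Z. Gladka, T. L. Lange, G. Teschl, *Inverse scattering theory for Schrödinger operators with steplike potentials*, Zh. Mat. Fiz. Anal. Geom. 11 (2015).
17. E. Ya. Khruslov, *Asymptotics of the solution of the Cauchy problem for the Korteweg–de Vries equation with initial data of step type*, Math. USSR Sb. 28 (1976).
18. I. Hur, M. McBride, C. Remling, *The Marchenko representation of reflectionless Jacobi and Schrödinger operators*, arXiv:1401.7704.
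19. A. Matsumura, K. Nishihara, *Global stability of the rarefaction wave of a one-dimensional model system for compressible viscous gas*, Comm. Math. Phys. 144 (1992).
20. R. Killip, M. Vişan, *KdV is well-posed in $H^{-1}$*, Ann. of Math. 190 (2019).
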